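\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\hn}[1]{\lvert #1\rvert_2}

\title[A short construction of an unbounded set with the FPP]
{A Short Construction of an Unbounded Convex Set with the Fixed Point Property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47H10, 46B20; Secondary 46B03, 47H09}
\keywords{nonexpansive mapping, fixed point property, unbounded convex set,
uniformly convex renorming, invariant ball}

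\begin{document}

\begin{abstract}
We give a short proof of the theorem of Jap\'on and Laguna-Ricart that some
renorming of $\R\oplus\ell_2$ contains an unbounded closed convex set with the
fixed point property. Our set consists of the nonincreasing square-summable
sequences in $[0,1]$, and our norm is uniformly convex. Expanding the square of
the norm shows that each nonexpansive self-mapping of the set leaves a ball
invariant, so the Browder--G\"ohde--Kirk theorem applies.
\end{abstract}

\maketitle

\section{Introduction}

A self-mapping $T$ of a subset $C$ of a Banach space is \emph{nonexpansive}
when $\norm{Tx-Ty}\leq\norm{x-y}$ for all $x,y\in C$. If all such mappings have
fixed points, $C$ is said to have the \emph{fixed point property}.

By the theorem of Browder, G\"ohde and Kirk
\cite{Browder1965,Gohde1965,Kirk1965}, nonempty bounded closed convex sets in
uniformly convex spaces have this property. Boundedness is also necessary for
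closed convex sets in Hilbert space, by Ray \cite{Ray1980} (see also Sine
\cite{Sine1987}), and in $c_0$, by Dom\'inguez Benavides \cite{Dominguez2012}.
Whether it is necessary in every Banach space is Question~XV of Kirk's survey
\cite{Kirk2015}.

Jap\'on and Laguna-Ricart \cite{JL2026} recently showed that it is not. They
take a weighted slice of the positive cone of $\R\oplus\ell_2$ and tilt the norm
so that remote points of the slice prefer one distinguished point to any other
given point. Their norm is a maximum of two terms with tuned constants. They
treat bounded sets by Bynum's stability theorem for the normal structure
coefficient \cite{Bynum1980} and Kirk's theorem. They then reduce to bounded
sets by a theorem of Kirk and Ray \cite{KirkRay1979}, whose hypothesis they
verify using weak compactness and norming functionals.

The idea of a tilt towards a distinguished point is theirs, and we keep it. We
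change both the norm and the set. Identify $\R\oplus\ell_2$ with the space $H$
of square-summable sequences $x=(x_0,x_1,\dots)$. Write $\hn{\cdot}$ and
$\ip{\cdot}{\cdot}$ for its Hilbert norm and inner product, and let
$x^+=(\max\{x_n,0\})_{n\geq0}$ and $x^-=(-x)^+$. Our example is
\begin{gather}
  \norm{x}^2=\hn{x}^2+x_0^2-x_0\bigl(\hn{x^+}-\hn{x^-}\bigr),\label{eq:norm}\\
  C=\{x\in H:1\geq x_0\geq x_1\geq x_2\geq\dots\geq0\}.\label{eq:C}
\end{gather}
The right side of \eqref{eq:norm} is a sum of squares of sublinear functionals,
one of them Hilbertian. This gives uniform convexity at once, and normal
structure coefficients are not needed. The same formula can be expanded
directly, which replaces the weak compactness argument by the inequality
\[
  \norm{z-y}^2-\norm{z}^2\geq y_0\hn{z}-2\ip{y}{z}-2\qquad(y,z\in C).
\]
An invariant ball follows in one line, and the only result we quote is the
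Browder--G\"ohde--Kirk theorem.

We obtain \cite[Theorem~1.1]{JL2026} in the following form, in which uniform
convexity is an additional conclusion.

\begin{theorem}\label{thm:main}
Formula \eqref{eq:norm} defines an equivalent, uniformly convex norm on
$H=\R\oplus\ell_2$. In the Banach space $X=(H,\norm{\cdot})$, the set
\eqref{eq:C} is nonempty, closed, convex and unbounded, and it has the fixed
point property.
\end{theorem}

Scalars are real throughout.

\section{An invariant ball principle}

\begin{theorem}[Browder--G\"ohde--Kirk
\cite{Browder1965,Gohde1965,Kirk1965}]\label{thm:BGK}
If $K$ is a nonempty bounded closed convex subset of a uniformly convex Banach
space, then $K$ has the fixed point property.
\end{theorem}

The next criterion is essentially that of Kirk and Ray
\cite[Theorem~2.1]{KirkRay1979}, as used in \cite{JL2026}. For nonexpansive
mappings it has an immediate proof.

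\begin{proposition}\label{prop:ball}
Let $D$ be a closed convex subset of a uniformly convex Banach space, with
$0\in D$. Assume that for each $y\in D$ there is $R>0$ such that
\begin{equation}\label{eq:far}
  \norm{z-y}\geq\norm{z}\qquad\text{whenever }z\in D\text{ and }\norm{z}>R.
\end{equation}
Then $D$ has the fixed point property.
\end{proposition}

\begin{proof}
Given a nonexpansive $T\colon D\to D$, take the $R$ that corresponds to $y=T0$
and put $K=\{x\in D:\norm{x}\leq R\}$. If $x\in K$ and $\norm{Tx}>R$, then
\[
  R<\norm{Tx}\leq\norm{Tx-T0}\leq\norm{x}\leq R,
\]
which is absurd. So $T(K)\subseteq K$, and Theorem~\ref{thm:BGK} gives a fixed
point in $K$.
\end{proof}

\section{The uniformly convex norm}

Norms built from $\hn{x^+}$ and $\hn{x^-}$ go back at least to Bynum
\cite{Bynum1972}. We use
\[
  p(x)=\hn{x^+}-x_0\qquad(x\in H),
\]
a variant of the tilted term in the norm of \cite{JL2026}. This functional is
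nonnegative and positively homogeneous. It is subadditive because
$0\leq(u+v)^+\leq u^++v^+$ coordinatewise. Since $p(-x)=\hn{x^-}+x_0$ and
$\hn{x^+}^2+\hn{x^-}^2=\hn{x}^2$, formula \eqref{eq:norm} can be rewritten as
\begin{equation}\label{eq:squares}
  2\norm{x}^2=\hn{x}^2+p(x)^2+p(-x)^2.
\end{equation}

\begin{proposition}\label{prop:norm}
The function $\norm{\cdot}$ is a uniformly convex norm on $H$, equivalent to
$\hn{\cdot}$.
\end{proposition}

\begin{proof}
By \eqref{eq:squares}, $\norm{\cdot}$ is even and positively homogeneous, and
it is subadditive by Minkowski's inequality in $\R^3$. From \eqref{eq:squares}
and \eqref{eq:norm}, respectively,
\[
  \tfrac12\hn{x}^2\leq\norm{x}^2\leq3\hn{x}^2,
\]
so it is an equivalent norm. Now use the parallelogram law for the first term
of \eqref{eq:squares} and the convexity of the other two. If
$\norm{u},\norm{v}\leq1$, this gives
\begin{equation}\label{eq:uc}
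  \Bigl\lVert\frac{u+v}{2}\Bigr\rVert^2
  \leq\frac{\norm{u}^2+\norm{v}^2}{2}-\frac{\hn{u-v}^2}{8}
  \leq1-\frac{\norm{u-v}^2}{24}.
\end{equation}
Hence the norm is uniformly convex.
\end{proof}

\section{The convex set and the estimate at infinity}

The set $C$ in \eqref{eq:C} is an intersection of closed half-spaces, so it is
closed and convex. It contains $0$, and it is unbounded because it contains all
the vectors $(1,\dots,1,0,0,\dots)$. Note that $y_0>0$ for every nonzero
$y\in C$.

\begin{proposition}\label{prop:far}
For each $y\in C$ there is $R>0$ such that $\norm{z-y}\geq\norm{z}$ for all
$z\in C$ with $\norm{z}>R$.
\end{proposition}

\begin{proof}
The case $y=0$ is trivial, so assume $y_0>0$, and let $z\in C$. The function
$\Delta(x)=\hn{x^+}-\hn{x^-}$ is $2$-Lipschitz for $\hn{\cdot}$, and
$\Delta(z)=\hn{z}$. Thus $\Delta(z-y)=\hn{z}+\theta$ with
$|\theta|\leq2\hn{y}$. By \eqref{eq:norm},
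\begin{align*}
  \norm{z-y}^2&=\hn{z}^2-2\ip{y}{z}+\hn{y}^2+(z_0-y_0)^2
                 -(z_0-y_0)(\hn{z}+\theta),\\
  \norm{z}^2&=\hn{z}^2+z_0^2-z_0\hn{z}.
\end{align*}
As $y_0,z_0\in[0,1]$, we have $(z_0-y_0)^2-z_0^2\geq-1$ and
\[
  \hn{y}^2-(z_0-y_0)\theta\geq\hn{y}^2-2\hn{y}\geq-1.
\]
Subtracting the two expansions therefore yields
\begin{equation}\label{eq:key}
  \norm{z-y}^2-\norm{z}^2\geq y_0\hn{z}-2\ip{y}{z}-2.
\end{equation}

Choose $m$, depending only on $y$, with
$\bigl(\sum_{n\geq m}y_n^2\bigr)^{1/2}\leq y_0/4$. The first $m$ terms of
$\ip{y}{z}$ are at most $1$ each, so Cauchy--Schwarz on the remaining terms
gives $\ip{y}{z}\leq m+y_0\hn{z}/4$. Hence
\[
  \norm{z-y}^2-\norm{z}^2\geq\tfrac12y_0\hn{z}-2m-2.
\]
The right side is positive once $\hn{z}>4(m+1)/y_0$. Since
$\norm{z}\leq2\hn{z}$, we may take $R=8(m+1)/y_0$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
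By Proposition~\ref{prop:norm}, $X$ is a uniformly convex renorming of
$\R\oplus\ell_2$. The set $C$ is closed, convex and unbounded, contains $0$,
and satisfies \eqref{eq:far} by Proposition~\ref{prop:far}. It has the fixed
point property by Proposition~\ref{prop:ball}.
\end{proof}

\begin{remark}
The same set works for norms arbitrarily close to the Hilbert norm. For
$0<t\leq1$, define a norm by $N_t(x)^2=(1-t)\hn{x}^2+t\norm{x}^2$. Then
$|N_t(x)^2-\hn{x}^2|\leq2t\hn{x}^2$, and \eqref{eq:uc} holds for $N_t$. So does
\eqref{eq:key}, with $ty_0$ in place of $y_0$, because
$\hn{z-y}^2-\hn{z}^2\geq-2\ip{y}{z}$. The rest of the proof is unchanged apart
from this substitution, and $C$ has the fixed point property for every $N_t$.
At $t=0$ the property is lost: the shift $x\mapsto(1,x_0,x_1,\dots)$ is a
Hilbert isometry of $C$ into itself with no fixed point. Thus Ray's theorem can
fail after an arbitrarily small uniformly convex change of norm.
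\end{remark}

\section*{AI disclosure}
This note, including its proofs, was written by Claude, an AI system developed
by Anthropic.

\end{document}
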